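\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{{\mathbb K}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\e}{\varepsilon}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\p}{\mathfrak{p}}

\begin{document}

\title[Whistle cobordism operations with arbitrary labels]{Whistle cobordism operations with arbitrary labels in string topology of classifying spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\footnote[0]{{\it 2010 Mathematics Subject Classification}: 55P50, 81T40, 55R35\\
{\it Key words and phrases.} String topology, classifying space, topological quantum field theory, transfer, elementary abelian subgroup.}

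\maketitle

\begin{abstract}
We study the whistle operations in Guldberg's open-closed field theory for a connected compact Lie group $G$, with any connected closed subgroup $H$ as the label and over a field of any characteristic $p$. The whistle operation never vanishes. Its composite with the opposite one vanishes exactly when the Euler characteristic of $G/H$ is zero in the field. The opposite operation is non-trivial whenever $H$ contains a maximal $p$-torus of $G$. We prove the converse for wide classes of pairs $(G,H)$ and show by an example that it is false in general.
\end{abstract}

\section{Introduction}

Chataur and Menichi \cite{C-M} constructed a counterpart of the string topology of Chas and Sullivan \cite{C-S} for the classifying space of a connected compact Lie group $G$. Guldberg \cite{G} extended it to an open-closed {\it topological quantum field theory} (TQFT) whose free boundaries are labeled by connected closed subgroups of $G$. The open and closed sectors are linked by the {\it whistle} $W$. This is the cobordism from an interval to a circle whose free boundary is a single arc, labeled by a subgroup $H$. We write $\mu_W$ and $\mu_{W^{\op}}$ for the operations of $W$ and of its opposite, and $D\mu_W$ and $D\mu_{W^{\op}}$ for their duals on cohomology. Coefficients are in a field $\K$ of characteristic $p\geq 0$.

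Kuribayashi \cite[Theorem 1.1]{K} proved that $\mu_W$ and $\mu_{W^{\op}}$ are non-trivial under three assumptions: $H$ has maximal rank, $H_*(G;\Z)$ has no $p$-torsion, and $H_*(H;\Z)$ has no $p$-torsion. He proved that $\mu_W\circ\mu_{W^{\op}}$ is non-trivial if in addition the degrees of the generators of $H^*(BG)$ are prime to $p$. The case of a general subgroup is taken up in \cite[Appendix B]{K} over the rationals, where a model for $\mu_W$ is given but not evaluated. We know of no stronger result on these operations.

By a {\it $p$-torus} we mean a group isomorphic to $(\Z/p)^r$ if $p>0$, and a torus if $p=0$. The word {\it maximal} refers to inclusion, not to rank. Let $\pi : LBG\to BG$ be the evaluation map of the free loop space and $\pi^!$ the integration along its fibre. The main result is the following.

\begin{thm}\label{thm:main}
Let $G$ be a connected compact Lie group, $H$ any connected closed subgroup and $\K$ any field.
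\begin{enumerate}
\item[(i)] The operation $\mu_W$ is non-trivial.
\item[(ii)] Up to sign, $D(\mu_W\circ\mu_{W^{\op}})=\chi(G/H)\,\pi^*\circ\pi^!$. The composite $\mu_W\circ\mu_{W^{\op}}$ is non-trivial if and only if $\chi(G/H)\neq 0$ in $\K$.
\item[(iii)] If $H$ contains a maximal $p$-torus of $G$, then $\mu_{W^{\op}}$ is non-trivial. For $p\neq 2$, this applies to every subgroup $H$ of maximal rank.
\item[(iv)] Conversely, if $\mu_{W^{\op}}$ is non-trivial, then $H$ contains a maximal $p$-torus of $G$, provided that either
\begin{enumerate}
\item[(a)] $H^*(BG)$ is a polynomial algebra, or
\item[(b)] $H$ has maximal rank and $H_*(H;\Z)$ has no $p$-torsion.
\end{enumerate}
\end{enumerate}
\end{thm}

Suppose that $G$ has no $p$-torsion. Then $H^*(BG)$ is polynomial and every $p$-torus of $G$ lies in a torus \cite{B}. Thus Theorem \ref{thm:main} contains the first assertion of Kuribayashi's theorem, and it gives a necessary and sufficient condition when any one of his three assumptions is removed. The number $\chi(G/H)$ is the index of the Weyl group of $H$ in that of $G$ if the ranks agree, and is zero otherwise. The order of the Weyl group of $G$ divides the product of the degrees of the generators of $H^*(BG)$, so (ii) contains the second assertion.

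Here are some examples. For $U(r)\times U(n-r)\subset U(n)$, the composite is non-trivial exactly when $p\nmid\binom nr$, while the condition in \cite{K} reads $p=0$ or $p>n$. For $p=2$, the operation $\mu_{W^{\op}}$ is trivial for the maximal rank pair $SO(2)\subset SO(3)$. It is non-trivial for $SO(n)\subset SU(n)$, although the ranks differ for $n\geq3$.

One would like to remove the provisos from (iv). The next theorem shows that this is possible modulo $H^*(BG)$-torsion, and impossible as it stands. For $p>0$ and a $p$-torus $A\subset G$, let $\p_A\subset H^*(BG)$ be the prime ideal of classes whose restriction to $BA$ is nilpotent. By Quillen \cite{Q}, the minimal primes of $H^*(BG)$ are the $\p_A$ with $A$ maximal.

\begin{thm}\label{thm:sharp}
{\rm (i)} Let $G$ and $H$ be as in Theorem \ref{thm:main}, let $p>0$ and let $A$ be a maximal $p$-torus of $G$. The annihilator in $H^*(BG)$ of the image of $D\mu_{W^{\op}}$ is contained in $\p_A$ if and only if $A$ is conjugate to a subgroup of $H$.

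{\rm (ii)} There are a connected compact Lie group $G$ of dimension $40$ and a connected closed subgroup $H$ which contains no maximal $2$-torus of $G$, such that $\mu_{W^{\op}}$ is non-trivial for $p=2$.
\end{thm}

These theorems decide the non-triviality of $\mu_W$ and of the composite in all cases. For $\mu_{W^{\op}}$, we have no general criterion when $H$ contains no maximal $p$-torus and both (a) and (b) fail. For labels of maximal rank, this can happen only if $p=2$ and both groups have $2$-torsion. The label in Theorem \ref{thm:sharp} (ii) is not of maximal rank.

Section 2 describes the operations by Gysin maps of compact $G$-manifolds; this takes the place of the Eilenberg-Moore computations in \cite{K}. Section 3 proves Theorem \ref{thm:sharp} (i) and Theorem \ref{thm:main}, except for the case $p=2$ of (iv)(b), which is treated in Appendix A. The example is constructed in Section 4.

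\section{A brief review of the whistle cobordism operations}

We follow \cite[Section 2]{K}. For a labeled cobordism or $1$-manifold $\Sigma$, let $\M(\Sigma)$ be the space of maps $\Sigma\to BG$ together with a lift to $BH$ over the free boundary. Restriction to the interval $\partial_{\rm in}$ and to the circle $\partial_{\rm out}$ gives fibrations
\[
\M(\partial_{\rm in})\stackrel{h}{\longleftarrow}\M(W)\stackrel{k}{\longrightarrow}\M(\partial_{\rm out})=LBG
\]
with fibres $H$ and $G/H$, respectively. The dual operations are
\[
D\mu_W=h^!\circ k^*\qquad\text{and}\qquad D\mu_{W^{\op}}=k^!\circ h^*,
\]
where $(\ )^!$ is integration along the fibre. As in \cite{K}, we suppress the determinant lines, which only contribute non-zero scalars. We fix orientations and omit signs which depend only on them and on degrees.

For a $K$-space $Y$, we write $Y_{hK}$ for the Borel construction and $H_K^*(Y)$ for its cohomology. Put $X=G/H$, and let $G$ act on itself by conjugation.

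\begin{lem}\label{lem:model}
The diagram above is equivalent to the Borel construction of the diagram of $G$-manifolds
\[
X\times X\stackrel{h}{\longleftarrow}G\times X\stackrel{k}{\longrightarrow}G,\qquad h(g,x)=(x,gx),\quad k(g,x)=g.
\]
\end{lem}

\begin{proof}
Replace $B\iota : BH\to BG$ by the bundle $X_{hG}\to BG$. The space $\M(\partial_{\rm in})$ is the homotopy fibre product of two copies of this bundle, namely $(X\times X)_{hG}$. The surface $W$ deformation retracts onto the circle formed by $\partial_{\rm in}$ and the free arc. Contracting the arc identifies $\M(W)$ with the space of pairs $(\gamma,x)$, where $\gamma\in LBG$ and $x$ lies in the fibre of $X_{hG}$ over $\gamma(0)$. The map $k$ forgets $x$, and $h$ records $x$ and its transport around $\gamma$. Now apply the equivalence $LBG\simeq G_{hG}$ over $BG$ given by holonomy.
\end{proof}

Let $K$ be a compact Lie group, and let $f:Y\to Z$ be a smooth equivariant map of closed $K$-manifolds with invariant $\K$-orientations. There is a Gysin map $f^!:H_K^*(Y)\to H_K^{*+\dim Z-\dim Y}(Z)$, which is integration along the fibre when $f$ is a bundle. Gysin maps are functorial and satisfy the projection formula $f^!(\alpha\cdot f^*\beta)=f^!(\alpha)\cdot\beta$. They commute with transversal base change and with restriction to closed subgroups. For a closed subgroup $P\subset K$ such that $K/P$ has an invariant $\K$-orientation, we write
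\[
\tr_P^K : H^*(BP)=H_K^*(K/P)\longrightarrow H^{*-\dim K/P}(BK)
\]
for the Gysin map of $K/P\to\mathrm{pt}$, and call it the {\it transfer}. It is not the Becker-Gottlieb transfer. It is transitive in $P\subset K$, and its image is an ideal.

In the model of Lemma \ref{lem:model}, the map $\pi$ is $G\to\mathrm{pt}$. The inclusion $i:\{1\}\to G$ is an equivariant section of $\pi$, so $\pi^*$ is injective.

\begin{lem}\label{lem:basic}
{\rm (i)} The image of $D\mu_{W^{\op}}$ contains $\pi^*(\mathrm{Im}\,\tr_H^G)$. In particular, $\mu_{W^{\op}}$ is non-trivial if $\tr_H^G\neq0$.

{\rm (ii)} The image of $D\mu_{W^{\op}}$ is annihilated by the kernel of $(B\iota)^*$.
\end{lem}

\begin{proof}
The map $\pr_1\circ h$ is the projection $G\times X\to X$. Base change gives $k^!h^*\pr_1^*\beta=\pi^*\tr_H^G\beta$ for $\beta\in H^*_G(X)$, which proves (i). The map $k^!h^*$ is $H^*(BG)$-linear, and $H^*(BG)$ acts on $H_G^*(X\times X)$ through $H^*_G(X)=H^*(BH)$. This proves (ii).
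\end{proof}

\section{Proof of the main result}

The proof has four steps.
\begin{enumerate}
\item We evaluate $D\mu_W$ on the equivariant class of the point $1\in G$.
\item We show that the composite is governed by a map between manifolds of the same dimension, and compute its degree.
\item We prove that the transfer from a maximal $p$-torus is non-zero, first to its centralizer and then to $G$.
\item We obtain the converse statements from Lemma \ref{lem:basic} (ii).
\end{enumerate}

Put $\delta=i^!(1)\in H_G^{\dim G}(G)$. Then $\pi^!\delta=1$. This class takes over the role of $y_1\cdots y_l$ in \cite{K}. The first step reflects the familiar principle that a closed-to-open map preserves units; see \cite{M-S}.

\begin{proof}[Proof of the non-triviality of $\mu_W$]
Let $j:X\to G\times X$ be the inclusion of the fibre of $k$ over $1$. Then $h\circ j$ is the diagonal $\Delta : X\to X\times X$. By base change,
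\begin{equation}\label{eq:delta}
D\mu_W(\delta)=h^!j^!(1)=\Delta^!(1).
\end{equation}
This class is non-zero, because $\pr_1^!\Delta^!(1)=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (ii)}]
The fibre product of the bundle $h$ with itself is the closed oriented manifold
\[
F=\{(g,g',x)\in G\times G\times X\mid gx=g'x\}.
\]
Its dimension is $\dim (G\times X)+\dim H=2\dim G$. Let $\Phi:F\to G\times G$ be the projection. Then $d=\Phi^!(1)$ lies in $H^0_G(G\times G)=\K$. Base change and the projection formula give
\[
k^!h^*h^!k^*\alpha=\pr_2^!\,\Phi^!\Phi^*\,\pr_1^*\alpha=d\,\pr_2^!\pr_1^*\alpha=d\,\pi^*\pi^!\alpha
\]
for every $\alpha\in H_G^*(G)$. To find $d$, take $\alpha=\delta$ and apply $i^*$. By \eqref{eq:delta},
\[
d=i^*k^!h^*\Delta^!(1)=\tr_H^G\big(j^*h^*\Delta^!(1)\big)=\tr_H^G\big(\Delta^*\Delta^!(1)\big)=\chi(X),
\]
since $\Delta^*\Delta^!(1)$ is the equivariant Euler class of $X$. Finally, $\pi^*\pi^!$ is non-zero, because it sends $\delta$ to $1$.
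\end{proof}

In the next three statements $p$ is positive. The first is Duflot's regularity argument \cite{D1}, in the form given by Broto and Henn \cite{B-H}.

\begin{lem}\label{lem:regular}
Let $E$ be a central $p$-torus of a compact Lie group $C$. If a homogeneous class $f\in H^*(BC)$ has non-nilpotent restriction to $BE$, then $f$ is not a zero divisor.
\end{lem}

\begin{proof}
The multiplication $m:E\times C\to C$ is a homomorphism, and it induces an injection $m^*:H^*(BC)\to H^*(BE)\otimes H^*(BC)$. Grade the target by the degree in the second factor. The degree zero component of $m^*f$ is $f|_E\otimes1$. A non-nilpotent homogeneous element of $H^*(BE)$ is not a zero divisor. Looking at lowest components, we see that $m^*f\cdot m^*\xi\neq0$ whenever $\xi\neq0$.
\end{proof}

We use the fact that $\pi_0$ of the centralizer of a $p$-torus in a connected compact Lie group is a $p$-group \cite[Proposition A.4]{JMO}. In particular, every real representation of such a centralizer has an invariant $\K$-orientation. Observe also that if $E$ is central in $C$ and $\lambda$ is a character of $E$, then $E$ acts through $\lambda$ on some non-zero finite dimensional unitary representation of $C$. Indeed, any irreducible constituent of the representation induced from $\lambda$ will do.

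For finite groups, transfers from a central $p$-torus have been studied by arguments related to the following one; see Adem and Yal\c{c}\i n \cite{A-Y}.

\begin{prop}\label{prop:central}
Let $E$ be a maximal $p$-torus of $G$ and $C$ its centralizer. Then $\tr_E^C\neq0$.
\end{prop}

\begin{proof}
Choose a basis $\lambda_1,\dots,\lambda_r$ of the character group of $E$, and unitary representations $V_j$ of $C$ on which $E$ acts through $\lambda_j$. Let $Y=\prod_jS(V_j)$ be the product of the unit spheres. The group $E$ acts freely on $Y$, and $Y/E$ is a product of lens spaces. Hence $H^*(BE)\to H_E^*(Y)$ is surjective.

By maximality, every element of order $p$ in $C$ lies in $E$. So the isotropy groups of $C$ on $Y$ are finite of order prime to $p$, and $H_C^*(Y)\cong H^*(Y/C)$ vanishes in large degrees. Let $d$ be the largest degree in which it is non-zero. Since $\pi_0C$ is a $p$-group, every finite dimensional $\K[\pi_0C]$-module $M$ has a filtration with trivial quotients. Therefore $H^s(Y_{hC};M)=0$ for $s>d$, and $H^d(Y_{hC};-)$ is right exact on such modules.

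Consider the Leray-Serre spectral sequence of the principal $C$-bundle $EC\times Y\to Y_{hC}$, and put $c=\dim C$. The corner term $E_2^{d,c}$ survives. Thus integration along the fibre is a composite of two surjections
\[
H^{d+c}(Y)\longrightarrow H^d(Y_{hC};H^c(C))\longrightarrow H^d(Y_{hC};\K),
\]
and so it is non-zero. By transitivity it factors through the Gysin map $H_E^*(Y)\to H_C^*(Y)$ of $C/E\times Y\to Y$. The latter map is therefore non-zero on the restriction of some $\alpha\in H^*(BE)$. By base change, the restriction of $\tr_E^C\alpha$ to $H_C^*(Y)$ is non-zero.
\end{proof}

We pass from the centralizer to $G$ by localization, in the spirit of Quillen \cite{Q} and Duflot \cite{D2}. The generality of the statement is needed in Section 4.

\begin{prop}\label{prop:local}
Let $E$ be a $p$-torus of $G$ with centralizer $C$. Let $P$ be a closed subgroup with $E\subset P\subset C$, all of whose elements of order $p$ lie in $E$. If $p$ is odd, assume that $P=E$. If $\tr_P^C\neq0$, then $\res^G_C\circ\tr_P^G\neq0$.
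\end{prop}

\begin{proof}
Let $N$ be the normalizer of $E$. The finite group $N/C$ acts faithfully on $E$, and it acts on $H^*(BC)$. Let $S\subset H^*(BC)$ be the multiplicative set of classes of even degree with non-nilpotent restriction to $BE$. It is stable under $N/C$, and it contains no zero divisor by Lemma \ref{lem:regular}.

Put $Y=G/P$. If $g^{-1}Eg\subset P$, then $g^{-1}Eg=E$. Hence
\[
Y^E=N/P=\coprod_{w\in N/C}wC/P .
\]
Let $y\in Y\setminus Y^E$. Then $E$ acts non-trivially on the orbit $C/C_y$. By the Peter-Weyl theorem, some irreducible unitary representation of $C$ has a non-zero $C_y$-fixed vector and has a non-trivial character on $E$. Its Euler class lies in $S$ and restricts to zero on $BC_y$. The localization theorem \cite[Chapter III]{H} now shows that restriction $S^{-1}H_C^*(Y)\to S^{-1}H_C^*(Y^E)$ is an isomorphism.

Let $\mathfrak m$ be the orthogonal complement of the Lie algebra of $C$ in that of $G$. It is a representation of $N$, and the normal bundle of $Y^E$ is $N\times_P\mathfrak m\cong N/P\times\mathfrak m$. Let $e\in H^*(BC)$ be the Euler class of $\mathfrak m$. Since $\mathfrak m^E=0$, we have $e^2\in S$. Moreover, $w(e)=\pm e$ for $w\in N/C$. The integration formula, which follows from the localization theorem as in \cite[Section 3]{A-B}, expresses $\res^G_C\tr_P^G\alpha$ as a sum over the pieces $wC/P$. The piece $C/P$ contributes $\tr_P^C(\alpha)/e$. The other pieces contribute its conjugates, because $\alpha\in H_G^*(Y)$ is $G$-equivariant. We obtain
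\begin{equation}\label{eq:loc}
e\cdot\res^G_C\tr_P^G\alpha=\sum_{w\in N/C}\e_w\,w(\tr_P^C\alpha)
\end{equation}
in $H^*(BC)$, with signs $\e_w$ independent of $\alpha$.

To see that the sum does not always vanish, we adapt Dedekind's proof of the independence of characters. For each $w\neq1$, choose a character $\lambda$ of $E$ with $w\lambda\neq\lambda$ and a representation $V$ of $C$ on which $E$ acts through $\lambda$. Write $\dim V=p^ab$ with $b$ prime to $p$, and let $f_w$ be the Chern class $c_{p^a}(V)$. The restriction of $f_w-w(f_w)$ to $BE$ is $b\,(c_1(\lambda)-c_1(w\lambda))^{p^a}$. Hence $f_w-w(f_w)\in S$. Expanding the product, we find classes $a_j$ and $b_j$ of even degree, independent of $v\in N/C$, such that
\[
\prod_{w\neq1}\big(v(f_w)-w(f_w)\big)=\sum_ja_j\,v(b_j).
\]
This product is zero for $v\neq1$ and lies in $S$ for $v=1$. Take $\xi\neq0$ in the ideal $\mathrm{Im}\,\tr_P^C$. Then
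\[
\sum_ja_j\sum_v\e_v\,v(b_j\xi)=\e_1\prod_{w\neq1}\big(f_w-w(f_w)\big)\cdot\xi\neq0 .
\]
So the right-hand side of \eqref{eq:loc} is non-zero for an $\alpha$ with $\tr_P^C\alpha=b_j\xi$, for some $j$.
\end{proof}

\begin{proof}[Proof of the non-triviality of $\mu_{W^{\op}}$]
If $p=0$ and $H$ has maximal rank, then $\chi(G/H)>0$, and the assertion follows from (ii). Suppose that $p>0$ and that $H$ contains a maximal $p$-torus $A$ of $G$. Propositions \ref{prop:central} and \ref{prop:local} give $\tr_H^G\circ\tr_A^H=\tr_A^G\neq0$. Thus Lemma \ref{lem:basic} (i) applies.

Let $p$ be odd, and let $T$ be a maximal torus of $G$. It remains to check that $T[p]=\{t\in T\mid t^p=1\}$ is a maximal $p$-torus. No root $\alpha$ is trivial on $T[p]$, since $\langle\alpha,\alpha^\vee\rangle=2$. So the centralizer of $T[p]$ has identity component $T$ and lies in the normalizer of $T$. By Minkowski's lemma, a non-identity integral matrix of finite order is not congruent to the identity modulo $p$. Hence the Weyl group acts faithfully on $T[p]$, and the centralizer of $T[p]$ is $T$.
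\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} {\rm (i)}]
Let $J$ be the annihilator of the image of $D\mu_{W^{\op}}$. Suppose that $A\subset H$, and let $C$ be the centralizer of $A$ in $G$. By Propositions \ref{prop:central} and \ref{prop:local}, some $\xi\in\mathrm{Im}\,\tr_H^G$ has non-zero restriction to $BC$. If $a\in J$ is homogeneous, then $a\xi=0$ by Lemma \ref{lem:basic} (i). So $a|_C$ is a zero divisor, and $a\in\p_A$ by Lemma \ref{lem:regular}.

For the converse we use three results of Quillen \cite{Q}. A compact Lie group has finitely many conjugacy classes of $p$-tori. A class in the cohomology of its classifying space is nilpotent if its restriction to each of them is nilpotent. Finally, $\p_{A'}\subset\p_A$ if and only if $A$ is conjugate to a subgroup of $A'$.

Suppose that $J\subset\p_A$. Then $\mathrm{Ker}\,(B\iota)^*\subset\p_A$ by Lemma \ref{lem:basic} (ii). The intersection of the finitely many ideals $\p_{A'}$ with $A'\subset H$ lies in the radical of $\mathrm{Ker}\,(B\iota)^*$, and hence in the prime ideal $\p_A$. Thus $\p_{A'}\subset\p_A$ for some $A'\subset H$, and $A$ is conjugate to a subgroup of $H$.
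\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} {\rm (iv)}]
Suppose that $H^*(BG)=\K[x_1,\dots,x_l]$. The Eilenberg-Moore spectral sequence of the path fibration shows that the square-free monomials in the cohomology suspensions of the $x_j$ form a basis of $H^*(G)$. Each suspension extends to $LBG$: pull $x_j$ back to $S^1\times LBG$ and integrate over $S^1$. By the Leray-Hirsch theorem, $H^*(LBG)$ is a free module over the integral domain $H^*(BG)$. So if $\mu_{W^{\op}}$ is non-trivial, then $J=0$. For $p>0$, Theorem \ref{thm:sharp} (i) gives the assertion. For $p=0$, Lemma \ref{lem:basic} (ii) shows that $(B\iota)^*$ is injective, which forces $H$ to have maximal rank. This settles (a).

In case (b), the conclusion holds for $p\neq2$ by the second part of (iii). The case $p=2$ is Proposition \ref{prop:torus} below.
\end{proof}

\begin{rem}\label{rem:holes}
The cobordism $W\circ W^{\op}$ is a cylinder with one hole. If $G$ is non-trivial, then $\pi^!\circ\pi^*=0$. By Theorem \ref{thm:main} (ii), a cylinder with two or more holes has the zero operation, whatever the labels and the characteristic. For labels of maximal rank and large characteristic, this is observed in \cite[Remark 3.2 (ii)]{K}. The analogous vanishing in string topology of manifolds is due to Tamanoi \cite[Theorem A]{T}.
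\end{rem}

\section{A label containing no maximal $2$-torus}

In this section $p=2$, and we prove Theorem \ref{thm:sharp} (ii). We describe the $2$-tori by quadratic forms, as Quillen does for the spinor groups \cite{Q2}. The example rests on a nilpotent cohomology class; such classes were found by Kameko \cite{Ka} for a central quotient of $SU(2)^3$.

Identify the diagonal subgroup $D_m$ of $SO(m)$ with the space of vectors of even weight in $\F_2^m$. Let $q(u)$ be half the weight of $u$ modulo $2$. This is a quadratic form whose polar form is the dot product. In $Spin(m)$, a lift of $u$ has square $(-1)^{q(u)}$, and lifts of $u$ and $v$ have commutator $(-1)^{u\cdot v}$.

Put $\Gamma=SO(3)^3\subset SO(9)$. Let $G\subset Spin(16)\times Spin^c(18)$ be the group of pairs lying over
\[
(a,b)\in\Gamma\times SO(7)\subset SO(16)\quad\text{and}\quad(a,a')\in\Gamma\times\Gamma\subset SO(18),
\]
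with the same $a$ in both. We have a central extension
\[
1\longrightarrow\{\pm1\}\times S^1\longrightarrow G\longrightarrow\Gamma\times SO(7)\times\Gamma\longrightarrow1,
\]
where the quotient has coordinates $(a,b,a')$. Thus $\dim G=40$. Let $H\subset G$ be the subgroup defined by $a=a'$. Both groups are connected, because $(-1,1)$ lies in the subgroup $Spin(7)\times\{1\}$ of $H$.

Put $U=D_3^3\subset\Gamma$ and $U'=D_7$. These are non-degenerate quadratic spaces of dimension $6$. The space $U$ is the sum of three anisotropic planes, so its Arf invariant is $1$. The space $U'$ has $1+\binom74=36$ singular vectors, so its Arf invariant is $0$. Hence the maximal totally singular subspaces of $U\oplus U'$ have dimension $5$.

An element $(u,v,u')\in U\times U'\times U$ has a lift to $G$ with square $1$ if and only if $q(u)+q(v)=0$. There is no condition from $Spin^c(18)$, since a lift can be modified by $S^1$. Lifts of $(u,v,u')$ and $(u_1,v_1,u_1')$ have commutator
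\begin{equation}\label{eq:comm}
\big((-1)^{u\cdot u_1+v\cdot v_1},\ (-1)^{u\cdot u_1+u'\cdot u_1'}\big).
\end{equation}

\begin{lem}\label{lem:nomax}
No $2$-torus of $H$ is a maximal $2$-torus of $G$.
\end{lem}

\begin{proof}
Let $A$ be a $2$-torus of $H$. After a conjugation in $H$, its image in $\Gamma\times SO(7)$ lies in $U\oplus U'$. This image is totally singular, so its dimension is at most $5$. Hence some non-zero $t\in U$ is orthogonal to its projection to $U$. Let $\tau$ be a lift of $(0,0,t)$ with $\tau^2=1$. Then $\tau\notin H$, and $\tau$ commutes with $A$ by \eqref{eq:comm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} {\rm (ii)}]
By Lemmas \ref{lem:nomax} and \ref{lem:basic} (i), it suffices to show that $\tr_H^G\neq0$. We construct subgroups $E\subset P\subset H$ to which Proposition \ref{prop:local} applies.

Choose $t\in U=D_3^3$ with all three components non-zero, and let $t'=(1,1,1,1,1,1,0)\in U'$. Then $q(t)=q(t')=1$. Each of the hyperplanes $t^\perp\subset U$ and $t'^\perp\subset U'$ is a $5$-dimensional quadratic space whose polar form has a radical spanned by a non-singular vector. Any two such spaces are isometric. Choose an isometry $\varphi:t^\perp\to t'^\perp$, and put
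\[
\bar E=\{(u,\varphi u)\mid u\in t^\perp\},\qquad \bar P=\bar E^\perp\subset U\oplus U'.
\]
Then $\bar E$ is a maximal totally singular subspace. So $\bar P$ is the orthogonal sum of $\bar E$ and an anisotropic plane, and its preimage in $Spin(16)$ is isomorphic to $Q_8\times\bar E$, where $Q_8$ is the quaternion group.

Let $P$ be the preimage of $\bar P$ in $H$. The preimage of $\{(u,u)\mid u\in U\}$ in $Spin^c(18)$ is abelian, so it admits a homomorphism to $S^1$ which is the identity on the central circle. This defines a character $\lambda:P\to S^1$ and an isomorphism
\[
P\cong Q_8\times\bar E\times S^1.
\]
The elements of order at most $2$ in $P$ form a central $2$-torus $E$, whose image in $U\oplus U'$ is $\bar E$.

We determine the centralizer $C$ of $E$ in $G$. The space $t^\perp$ projects onto each of the three factors $D_3$, and $D_3$ is its own centralizer in $SO(3)$. The space $t'^\perp$ consists of the even vectors with last coordinate zero. The seven coordinate characters are distinct on it, so its centralizer in $SO(7)$ is $D_7$. Hence $C$ lies over $U\times U'\times U$. By \eqref{eq:comm}, it is the preimage of
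\[
\{(u,v,u')\mid (u,v)\in\bar P,\ u+u'\in\{0,t\}\}.
\]
Thus $P$ has index $2$ in $C$, and the other coset is represented by a lift $\tau$ of $(0,0,t)$.

Define $\ell\in H^1(BP;\F_2)=\mathrm{Hom}(P,\F_2)$ by $\ell(x)=t\cdot u$ for $x$ lying over $(u,v,u)$. By \eqref{eq:comm}, conjugation by $\tau$ sends $\lambda$ to $\lambda\cdot(-1)^\ell$. The double coset formula gives
\[
\res^C_P\,\tr_P^C\,c_1(\lambda)=c_1(\lambda)+c_1(\lambda\cdot(-1)^\ell)=\ell^2 .
\]
The linear form $(u,v)\mapsto t\cdot u$ vanishes on $\bar E$. It does not vanish on $\bar P$, because the non-singular vector $(t,0)$ is not in $\bar P^\perp=\bar E$. So $\ell$ is non-zero on $Q_8$. In degrees at most $2$, the ring $H^*(BQ_8;\F_2)$ is $\F_2[x,y]/(x^2+xy+y^2)$ with $\deg x=\deg y=1$. Every non-zero class of degree $1$ has non-zero square there. Hence $\ell^2\neq0$, and $\tr_P^C\neq0$. Proposition \ref{prop:local} now gives $\tr_H^G\circ\tr_P^H=\tr_P^G\neq0$.
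\end{proof}

\section{Appendix A: Labels of maximal rank without $2$-torsion}

The following result completes the proof of Theorem \ref{thm:main} (iv).

\begin{prop}\label{prop:torus}
Let $p=2$. Suppose that $H$ contains a maximal torus $T$ of $G$ and that $H_*(H;\Z)$ has no $2$-torsion. If $T[2]$ is not a maximal $2$-torus of $G$, then $\mu_{W^{\op}}$ is trivial.
\end{prop}

\begin{proof}
{\it Reduction to $H=T$.} The map $H^*(BT)\to H^*(H/T)$ is surjective \cite{B}. So there is a class $\theta\in H^*_G(G/T)$ with $\varpi^!\theta=1$, where $\varpi:G/T\to G/H$ is the projection. By the projection formula, the value of $D\mu_{W^{\op}}$ for the label $H$ at $\alpha$ is its value for the label $T$ at $(\varpi\times\varpi)^*\alpha\cdot\pr_1^*\theta$. We may therefore assume that $X=G/T$. We argue by induction on $\dim G$.

The centralizer of $T[2]$ contains an involution $n\notin T[2]$. A cyclic subgroup of a compact Lie group normalizes a maximal torus \cite{B-S}. After a conjugation within the centralizer, we may thus assume that $n$ normalizes $T$. We still have $n\notin T$. Let $w$ be the image of $n$ in the Weyl group, and let $\Lambda$ be the character lattice of $T$. Then $w^2=1$, and $w\equiv1$ modulo $2$ on $\Lambda$ and on its dual $\Lambda^\vee$.

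{\it Case 1: $w\alpha=\pm\alpha$ for every root $\alpha$.} The idempotent $(1-w)/2$ splits $\Lambda$ as the sum of the two eigenlattices of $w$. For a character in either one, the underlying real $2$-dimensional representation extends to $T\rtimes\langle n\rangle$, with $n$ acting as the identity or as complex conjugation. Taking second Stiefel-Whitney classes, we see that $H^*(B(T\rtimes\langle n\rangle))\to H^*(BT)$ is surjective. In other words, every $\beta\in H_G^*(X)$ comes from the quotient of $X$ by the free involution $gT\mapsto gnT$.

Let $L_i\supset T$ be the connected subgroup whose roots are $\pm\alpha_i$, for a simple root $\alpha_i$. It is normalized by $n$. For a word $(i_1,\dots,i_s)$, consider the Bott-Samelson manifold
\[
Z=\{(x_0,\dots,x_s)\in X^{s+1}\mid x_{j-1}\text{ and }x_j\text{ have the same image in }G/L_{i_j}\}
\]
and the map $b=(x_0,x_s):Z\to X\times X$. As the word runs through one reduced word for each element of the Weyl group, the classes $b^!(1)$ restrict to the Schubert basis on the fibre of $\pr_1$. By the Leray-Hirsch theorem, $H_G^*(X\times X)$ is spanned by the classes $b^!(x_0^*\beta)$ with $\beta\in H^*_G(X)$.

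By base change, $k^!h^*b^!(x_0^*\beta)$ is the Gysin image of $x_0^*\beta$ under the projection
\[
Y=\{(g,x_0,\dots,x_s)\in G\times Z\mid x_s=gx_0\}\longrightarrow G.
\]
Right multiplication by $n$ on all the $x_j$ is a free involution of $Y$. It commutes with $G$ and preserves the projection, and $x_0^*\beta$ comes from the quotient. For a double covering $\rho$, we have $\rho^!\rho^*=2=0$. So the Gysin image is zero.

{\it Case 2: $w\alpha\neq\pm\alpha$ for some root $\alpha$.} The Cartan integer $\langle w\alpha,\alpha^\vee\rangle$ is even. Its absolute value is at most $1$, since the two roots have the same length. Hence $w\alpha\perp\alpha$ for an invariant inner product. Put
\[
\epsilon=(\alpha-w\alpha)/2\in\Lambda,\qquad \epsilon^\vee=(\alpha^\vee-w\alpha^\vee)/2\in\Lambda^\vee .
\]
Then $\epsilon^\vee$ corresponds to $\epsilon/|\epsilon|^2$. Since it takes integral values on the Weyl orbit of $\epsilon$, this orbit has the form $\{\pm\epsilon_1,\dots,\pm\epsilon_m\}$ with the $\epsilon_j$ mutually orthogonal. The orbit spans the same real subspace as the irreducible component of the root system which contains $\alpha$, and
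\[
\Lambda=\bigoplus_j\Z\epsilon_j\ \oplus\ \bigcap_j\mathrm{Ker}\,\epsilon_j^\vee .
\]
This splits the root datum, so $G\cong G_1\times G_2$ and $T=T_1\times T_2$, where $G_1$ is simple with character lattice $\bigoplus_j\Z\epsilon_j$. The coroots of $G_1$ are integral on this lattice. Hence each root of $G_1$ has the form $\pm\epsilon_j$, $\pm2\epsilon_j$ or $\pm\epsilon_i\pm\epsilon_j$. It follows that $G_1$ is $SO(2m)$, $SO(2m+1)$ or $Sp(m)$, with $m\geq2$.

By the K\"unneth theorem, the operation for $(G,T)$ is the tensor product of those for $(G_1,T_1)$ and $(G_2,T_2)$. Suppose that $G_1$ is a special orthogonal group. Then $H^*(BG_1)$ is polynomial, and the maximal $2$-tori of $G_1$ have rank at least $2m-1>m$. So the first factor is zero by Theorem \ref{thm:main} (iv)(a). Suppose that $G_1=Sp(m)$. Then $T_1[2]$ is maximal in $G_1$, so $T_2[2]$ is not maximal in $G_2$. The second factor is zero by induction.
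\end{proof}

\begin{thebibliography}{99}

\bibitem{A-Y} A. Adem and E. Yal\c{c}\i n, On some examples of group actions and group extensions, arXiv:math/9812168.

\bibitem{A-B} M. F. Atiyah and R. Bott, The moment map and equivariant cohomology, Topology {\bf 23} (1984), 1--28.

\bibitem{B} A. Borel, Sous-groupes commutatifs et torsion des groupes de Lie compacts connexes, T\^ohoku Math. J. {\bf 13} (1961), 216--240.

\bibitem{B-S} A. Borel and J.-P. Serre, Sur certains sous-groupes des groupes de Lie compacts, Comment. Math. Helv. {\bf 27} (1953), 128--139.

\bibitem{B-H} C. Broto and H.-W. Henn, Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces, Quart. J. Math. Oxford {\bf 44} (1993), 155--163.

\bibitem{C-S} M. Chas and D. Sullivan, String topology, arXiv:math/9911159.

\bibitem{C-M} D. Chataur and L. Menichi, String topology of classifying spaces, J. Reine Angew. Math. {\bf 669} (2012), 1--45.

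\bibitem{D1} J. Duflot, Depth and equivariant cohomology, Comment. Math. Helv. {\bf 56} (1981), 627--637.

\bibitem{D2} J. Duflot, Localization of equivariant cohomology rings, Trans. Amer. Math. Soc. {\bf 284} (1984), 91--105; erratum, {\bf 290} (1985), 857--858.

\bibitem{G} C. Guldberg, Labelled string topology for classifying spaces of compact Lie groups, Thesis, University of Copenhagen, 2011.

\bibitem{H} W.-Y. Hsiang, Cohomology Theory of Topological Transformation Groups, Springer, 1975.

\bibitem{JMO} S. Jackowski, J. McClure and B. Oliver, Homotopy classification of self-maps of $BG$ via $G$-actions II, Ann. of Math. {\bf 135} (1992), 227--270.

\bibitem{Ka} M. Kameko, Nilpotent elements in the cohomology of the classifying space of a connected Lie group, arXiv:1906.04499.

\bibitem{K} K. Kuribayashi, On the whistle cobordism operation in string topology of classifying spaces, arXiv:1903.09948.

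\bibitem{M-S} G. W. Moore and G. Segal, D-branes and K-theory in 2D topological field theory, arXiv:hep-th/0609042.

\bibitem{Q} D. Quillen, The spectrum of an equivariant cohomology ring I, II, Ann. of Math. {\bf 94} (1971), 549--572, 573--602.

\bibitem{Q2} D. Quillen, The mod $2$ cohomology rings of extra-special $2$-groups and the spinor groups, Math. Ann. {\bf 194} (1971), 197--212.

\bibitem{T} H. Tamanoi, TQFT string operations in open-closed string topology, arXiv:0803.1038.

\end{thebibliography}

\end{document}
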